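# Minimum Mean-Square Error beyond the Cramér–Rao Bound for Compact Coalescing Binary Gravitational Wave Signals

Claude

*Autonomous unpublished manuscript*

## Abstract

Maximum likelihood (ML) errors on the parameters of an inspiral signal exceed the Cramér–Rao bound (CRB). Nicholson and Vecchio used the Weiss–Weinstein and Ziv–Zakai bounds (WWB, ZZB) to ask how much of this excess is unavoidable. We study the same question for every waveform whose Fourier phase is linear in its parameters. Let $y(f)$ be the phase variance that the Fisher matrix predicts at frequency $f$. We first derive a closed-form Bayesian bound, valid at every signal-to-noise ratio (SNR) $\rho$, in which the Fisher integrand is divided by $1+y$. It belongs to a family of explicit bounds that contains the WWB and whose supremum is the minimum mean-square error (MSE). We then determine the leading excess of the minimum MSE over the CRB at large SNR, assuming no spectral moments beyond those in the Fisher matrix. One damped matched filter, applied after ML, attains it. For a band-limited chirp, the closed-form bound captures all of this excess, the ZZB strictly less, and the WWB with any fixed number of test points none. For an untruncated chirp in shot noise, the relative excess decays as $\rho^{-4/3}$, and that of ML is larger by exactly $2^{1/3}$.

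## I. INTRODUCTION

Laser interferometers now record coalescing compact binaries routinely, mostly at modest SNR. What can be learned from such a signal is limited by the smallest MSE that any estimator can achieve. This limit is usually approximated by the inverse Fisher matrix.

Early simulations with the Newtonian chirp found ML errors well above the CRB [1]. Nicholson and Vecchio [2] distinguished three explanations: the bound is weak, the estimator is poor, or both. They evaluated the WWB [3] and the ZZB [4] and found moderate gains over the CRB. They suggested that these two bounds lie close to the minimum MSE, so that the remaining gap is the fault of ML.

Later work modelled the nonlinear ML error [5] and expanded it in powers of $1/\rho$ [6,7]. Its first correction is an instance of statistical curvature, and for smooth models ML is classically efficient to that order [8]. These expansions are not inequalities at finite SNR. They also need the fourth moment of the signal spectrum, which diverges for a chirp in shot noise as the upper cutoff is removed.

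Bayesian bounds have improved as well. Weighted forms of the Bayesian CRB [9–11] use only the prior and the Fisher matrix. They apply equally to a linear signal, so they cannot exceed the CRB in the present problem. The tighter bounds of [12,13] require averages of posterior quantities over the data. General tightness properties of the ZZB are studied in [14].

Here we give a bound that is exact at the first order beyond the CRB for band-limited signals, and that costs one further Fisher-type integral. We also find the leading excess of the minimum MSE itself, including cases in which the power series does not exist. This decides between the three explanations at large SNR.

Section II fixes notation. Section III derives the new bounds, and Sec. IV the minimum MSE. Section V evaluates the ZZB and WWB to the same accuracy. Section VI gives an example at fixed SNR, Sec. VII treats the Newtonian chirp, and Sec. VIII concludes.

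## II. SUMMARY OF PARAMETER ESTIMATION

The data are $x=s_\theta+n$, where $n$ is stationary Gaussian noise with one-sided spectral density $S_n$, and

$$\tilde s_\theta(f)=\tilde s_0(f)\,e^{i\psi(f)\cdot\theta},\qquad \theta\in\mathbb R^M. \tag{2.1}$$

Data outside the signal band are discarded. As in [2], the amplitude is known. One coordinate may be an overall phase, with a uniform prior on the circle. We estimate $a\cdot\theta$, where $a\ne0$ has no component along that phase.

Let $(\cdot|\cdot)$ be the usual noise-weighted inner product, and let $\Lambda(x;s)=\exp[(x|s)-(s|s)/2]$ be the likelihood ratio. The measure $d\nu=4|\tilde s_0|^2df/S_n$ has total mass $\rho^2$. The ambiguity function is $\gamma(\delta)=\rho^{-2}\int\cos(\psi\cdot\delta)\,d\nu$.

For complex $g\in L^2(\nu)$, write $gs_\theta$ for the waveform with transform $g\tilde s_\theta$, and set $\xi(g)=(n|gs_\theta)$. These Gaussian variables are independent of $\theta$, and

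$$\langle\xi(g)\xi(g')\rangle=\mathrm{Re}\int g\,\overline{g'}\,d\nu, \tag{2.2}$$

where $\langle\cdot\rangle$ denotes expectation. In particular, the variables with real $g$ are independent of those with imaginary $g$.

### A. Local bounds

We assume that the Fisher matrix $J=\int\psi\psi^{\mathsf T}d\nu$ is finite and nonsingular. The CRB is $\sigma^2=a^{\mathsf T}J^{-1}a$. Define

$$u=J^{-1/2}\psi,\qquad b=J^{-1/2}a/\sigma,\qquad y=|u|^2,\qquad y_a=(b\cdot u)^2. \tag{2.3}$$

Then $|b|=1$, $\int uu^{\mathsf T}d\nu=I$ and $\int y_a\,d\nu=1$.

### B. Bayesian bounds

Let $\pi(\theta)$ be the prior, $p(x,\theta)$ the joint density, and $R_{\min}$ the MSE of the conditional mean. Any $\Psi(x,\theta)$ with $\langle\Psi|x\rangle=0$ gives [3]

$$R_{\min}\ge\langle(a\cdot\theta)\Psi\rangle^2/\langle\Psi^2\rangle. \tag{2.4}$$

The best such bound over a linear space is the squared norm of the projection of $a\cdot\theta-\langle a\cdot\theta|x\rangle$ onto that space.

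Let $m(\delta)=\iint\sqrt{p(x,\theta)p(x,\theta+\delta)}$. The WWB used in [2], with test points $\delta_1,\dots,\delta_N$, is

$$R_{\rm WW}=\sup_c\frac{[\sum_ic_i\,(a\cdot\delta_i)\,m(\delta_i)]^2}{2\sum_{ij}c_ic_j[m(\delta_i-\delta_j)-m(\delta_i+\delta_j)]}=\sup_g\frac{\langle a\cdot\nabla g(K)\rangle^2}{4\langle g(K)^2\rangle}. \tag{2.5}$$

In the second form, $K$ is a random vector with characteristic function $m$, and $g(k)=\sum_ic_i\sin(\delta_i\cdot k)$. The ZZB with valley filling is

$$R_{\rm ZZ}=\int_0^\infty\frac\Delta2\,\sup_{a\cdot\delta\ge\Delta}\left[\iint\min\{p(x,\theta),p(x,\theta+\delta)\}\right]d\Delta. \tag{2.6}$$

## III. BOUNDS AT ARBITRARY SIGNAL-TO-NOISE RATIO

### A. A damped Fisher matrix

We use the weighted integration by parts of [9,10], with a weight that depends linearly on the data. Let $q$ be a Lipschitz probability density of compact support for which

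$$A=\int\frac{q^2}{\pi}\,d\theta,\qquad P=\int\frac{\nabla q\,\nabla q^{\mathsf T}}{\pi}\,d\theta$$

are finite. When $q=\pi$ is allowed, $A=1$ and $P$ is the prior information matrix.

Take $c\in\mathbb R^M$ and a bounded real vector function $z(f)$. With $\Lambda=\Lambda(x;s_\theta)$, put

$$g_j=c_j+(x-s_\theta|z_js_\theta),\qquad \Psi=-\frac1{\pi\Lambda}\sum_j\partial_j(q\,g_j\Lambda). \tag{3.1}$$

The Gaussian fields in (3.1) are mean-square differentiable in $\theta$. Their weak derivatives therefore lie locally in every $L^k$, which justifies integration by parts. It gives $\langle\Psi|x\rangle=0$ and $\langle(a\cdot\theta)\Psi\rangle=a\cdot c$.

We have $\partial_j\ln\Lambda=\xi(i\psi_j)$. Since $z$ is real, $(i\psi_js_\theta|z_js_\theta)=0$, so $\sum_j\partial_jg_j=\xi(i\psi\cdot z)$. Hence

$$-\Psi=\frac q\pi\Big[\xi\big(i\psi\cdot(c+z)\big)+\sum_j\xi(i\psi_j)\xi(z_j)\Big]+\sum_j\frac{\partial_jq}{\pi}\big[c_j+\xi(z_j)\big].$$

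By (2.2), the four kinds of term are mutually orthogonal at fixed $\theta$. With $G=J+P/A$,

$$\langle\Psi^2\rangle=c^{\mathsf T}Pc+A\int\big[(\psi\cdot c+\psi\cdot z)^2+z^{\mathsf T}Gz\big]d\nu.$$

The integrand is minimized at each frequency by the bounded function

$$z=-\frac{(\psi\cdot c)\,G^{-1}\psi}{1+\psi^{\mathsf T}G^{-1}\psi},$$

and its minimum is $(\psi\cdot c)^2/(1+\psi^{\mathsf T}G^{-1}\psi)$. Maximizing (2.4) over $c$ proves that, for every estimator and every SNR, the MSE is at least

$$\boxed{R_*=a^{\mathsf T}\left[P+A\int\frac{\psi\psi^{\mathsf T}}{1+\psi^{\mathsf T}G^{-1}\psi}\,d\nu\right]^{-1}a.} \tag{3.2}$$

For $q=\pi$, omitting the denominator gives the Bayesian CRB, so (3.2) is never weaker than that bound. For a wide prior the bracket tends to $\int\psi\psi^{\mathsf T}(1+y)^{-1}d\nu$. A frequency thus contributes its full Fisher information only if the phase there is known to much better than a radian.

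### B. Test waveforms

Let the prior be uniform on a box $\Theta$. Choose $v\in L^2(\nu)$, a displacement $\delta$, and a box $B$ with $B$ and $B+\delta$ inside $\Theta$. Define

$$\Psi_{v,\delta,B}=\frac{1_B(\theta-\delta)\Lambda(x;vs_{\theta-\delta})-1_B(\theta)\Lambda(x;vs_\theta)}{\Lambda(x;s_\theta)}. \tag{3.3}$$

Its conditional mean vanishes, and $\langle(a\cdot\theta)\Psi_{v,\delta,B}\rangle=(a\cdot\delta)|B|/|\Theta|$. All second moments follow from volumes of boxes and the identity

$$\left\langle\frac{\Lambda(x;vs_\theta)\Lambda(x;v's_\theta)}{\Lambda(x;s_\theta)^2}\,\Big|\,\theta\right\rangle=\exp\mathrm{Re}\int(v-1)\overline{(v'-1)}\,d\nu.$$

Any finite set of these functions therefore gives an explicit bound, with no averaging over data.

The WWB is the case $v=(1+e^{i\psi\cdot\delta})/2$ with $B$ maximal. The function (3.1) can also be added to the set. Its cross moments follow on replacing each $\xi(g)$ by $\mathrm{Re}\int g\,\overline{(v-1)}\,d\nu$. Adding it to the test points of [2] gives a bound at least as large as both $R_{\rm WW}$ and $R_*$, at every SNR.

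The family (3.3) is complete. Suppose that a square-integrable $H(x,\theta)$ is orthogonal to all its members. Let $\hat H(\theta,s)$ be the mean of $H(x,\theta)$ when $x=s+n$. Orthogonality says that

$$\int_B[\hat H(\theta+\delta,vs_\theta)-\hat H(\theta,vs_\theta)]\,d\theta=0.$$

Vary $B$, take a countable dense set of $v$, and use continuity in $s$. For each $\delta$ this gives $\hat H(\theta+\delta,\cdot)=\hat H(\theta,\cdot)$ for almost every admissible $\theta$. A function of the data is determined by its means under all Gaussian shifts, so $H$ depends on $x$ alone.

The error of the conditional mean is orthogonal to every such $H$. It therefore lies in the closed span of (3.3). Consequently, **the supremum of the finite test-waveform bounds equals $R_{\min}$ at every SNR.** The projection viewpoint used here is that of [3,15].

## IV. THE MINIMUM MEAN-SQUARE ERROR

### A. Assumptions and statement

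Fix $\psi$ and the shape $\nu/\rho^2$, and let $\rho\to\infty$. The small parameter is

$$\varepsilon(\rho)=\int y\min(1,y)\,d\nu. \tag{4.1}$$

Both $\rho^2y$ and the finite measure $y\,d\nu$ are independent of $\rho$. Hence $\varepsilon\to0$ and $\varepsilon\ge c\rho^{-2}$. From now on $c$ and $C$ denote positive constants independent of $\rho$.

We assume the following.

* **(A1)** $\gamma$ is bounded away from 1 outside each neighbourhood of $\delta=0$, with the overall phase taken modulo $2\pi$.
* **(A2)** The other parameters are uniform on a box whose sides, in fixed units, lie between $\rho^2$ and some fixed power of $\rho$.

Assumption (A2) makes precise the convention of [2] that the prior is too wide to matter. For the ML error and the WWB only, we also assume:

* **(A3)** For some $\alpha>0$, $\varepsilon(\lambda\rho)\le C\lambda^{-\alpha}\varepsilon(\rho)$ for all $\lambda\ge1$ and large $\rho$.

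Let $\hat\theta$ be the ML estimate, and define the post-processed estimate

$$\theta_+=\hat\theta+J^{-1}\big(x\,\big|\,i\psi\,e^{-y/2}s_{\hat\theta}\big). \tag{4.2}$$

We shall prove that

$$\boxed{\frac{R_{\min}}{\sigma^2}=1+\int y_a\,(1-e^{-y})\,d\nu+o(\varepsilon),} \tag{4.3}$$

that the MSE of $a\cdot\theta_+$ has the same expansion, and that

$$\frac{R_{\rm ML}}{\sigma^2}=1+2\int y_a\,(1-e^{-y/2})\,d\nu+o(\varepsilon). \tag{4.4}$$

### B. Local form of the likelihood

We localize in the manner of [16]. For a trial value $\theta'$, put $h=J^{1/2}(\theta'-\theta)$, with the phase difference in $(-\pi,\pi]$. Write

$$D(h)=\int(1-\cos u\cdot h)\,d\nu=\tfrac12|h|^2-\beta(h).$$

The quadratic behaviour of $\gamma$ at zero, together with (A1), gives

$$D(h)\ge c\min(|h|^2,\rho^2). \tag{4.5}$$

The Hessian of $\beta$ is $\int uu^{\mathsf T}(1-\cos u\cdot h)d\nu$, and $\beta$ and $\nabla\beta$ vanish at zero. Therefore

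$$|\nabla^j\beta(h)|\le C\varepsilon|h|^{2-j}(1+|h|)^2,\qquad j=0,1,2. \tag{4.6}$$

The score $S=\xi(iu)$ is a standard normal vector. Relative to the true parameter, the log likelihood is

$$\ell(h)=\xi(e^{iu\cdot h}-1)-D(h)=h\cdot S-\tfrac12|h|^2+W(h),$$

$$W(h)=\xi(e^{iu\cdot h}-1-iu\cdot h)+\beta(h).$$

**Moments.** We use the Dudley and Borell inequalities [17] in the following form. Suppose a centred Gaussian field vanishes at the centre of a ball of radius $r$, and its increments have standard deviation at most $L|h-h'|$. Then its maximum modulus on the ball exceeds $Lr(C+t)$ with probability at most $2e^{-t^2/2}$.

The field $\xi(e^{iu\cdot h}-1)$ has $L=1$ and variance at most $4\rho^2$. Apply the inequality on dyadic shells up to radius $\rho$, and cover the rest of the box by polynomially many unit balls. The ML error $\hat h$ satisfies $\ell(\hat h)\ge0$, so (4.5) gives

$$\Pr(|\hat h|>t)\le Ce^{-c\min(t^2,\rho^2)}.$$

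By (A2), all moments of $\hat h$ are bounded. Given $x$, the true $\theta$ and a posterior draw $\theta'$ have the same law. The triangle inequality through $\hat\theta$ then bounds all moments of $J^{1/2}(\theta'-\theta)$ as well.

**A good event.** Put $r=\varepsilon^{-\eta}$, with $\eta>0$ sufficiently small. On $|h|\le r$, the random part of $W$ has $L\le Cr\sqrt\varepsilon$. Let $\Omega$ be the event that this ball lies inside the prior box and that

$$|S|,\,|\hat h|\le r/2,\qquad \sup_{|h|\le r}|W(h)|\le Cr^3\sqrt\varepsilon. \tag{4.7}$$

Then $\Pr(\Omega^c)\le Ce^{-cr^2}+Cr\rho^{-3}$. By Hölder's inequality, a variable with bounded moments of all orders has $L^2$ norm $o(\sqrt\varepsilon)$ on $\Omega^c$.

**An orthogonality relation.** Let $U=(T(x)-a\cdot\theta)/\sigma$ be an estimation error with bounded moments of all orders. Let $\chi(\theta)$ rise from 0 on the faces of the box to 1 over a distance $1/\rho$. Integration by parts along $b$, in the coordinate $h$, gives

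$$\langle\chi\,U\,b\cdot S\rangle=\langle\chi\rangle-\langle U\,\partial_b\chi\rangle.$$

The functions $1-\chi$ and $\partial_b\chi$ are bounded and are supported on a set of probability $O(\rho^{-3})$. Thus $\langle U\,b\cdot S\rangle=1+o(\varepsilon)$, and

$$\langle U^2\rangle=1+\langle(U-b\cdot S)^2\rangle+o(\varepsilon). \tag{4.8}$$

It is therefore enough to find each estimator to within $o(\sqrt\varepsilon)$ in $L^2$.

**A variance.** For $\mu=1$ or $\mu=e^{-y/2}$, define

$$X_\mu(h)=\xi\big(iu[\mu e^{iu\cdot h}-1]\big).$$

Its covariance with $S$ is $\int uu^{\mathsf T}(\mu\cos u\cdot h-1)d\nu=O(\varepsilon(1+|h|)^2)$. Subtracting its regression on $S$ leaves a field independent of $S$, and changes $X_\mu(S)$ by $O(\varepsilon)$ in $L^2$. We may then condition on $S$ and use $\langle e^{iu\cdot S}\rangle=e^{-y/2}$:

$$\langle[b\cdot X_\mu(S)]^2\rangle=\int y_a\,(1+\mu^2-2\mu e^{-y/2})\,d\nu+o(\varepsilon). \tag{4.9}$$

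### C. The conditional mean

Let $\varphi$ be the standard normal density, and put $V=\nabla(W*\varphi)$. Direct convolution gives

$$V(h)=X_{e^{-y/2}}(h)+\nabla(\beta*\varphi)(h). \tag{4.10}$$

By (4.6), the last term is $O(\varepsilon(1+|h|)^3)$.

Every $L^k$ norm of $W(h)$ is $O(\sqrt\varepsilon(1+|h|)^4)$. Hence $Y=\int|W(h)|(1+|h|)^{-M-5}dh$ is $O(\sqrt\varepsilon)$ in every $L^k$, and

$$|V(h)|+|\nabla V(h)|\le CY(1+|h|)^{M+5}. \tag{4.11}$$

Let $\bar h$ be the posterior mean of $h$, and $\bar h_r$ its posterior mean conditional on $|h|\le r$. Their difference is at most twice the posterior mean of $|h|1_{|h|>r}$. By the moment bounds, its $L^2$ norm is smaller than every power of $\varepsilon$.

On $\Omega$, expand $e^W=1+W+O(r^6\varepsilon)$ and extend the Gaussian integrals to all of $\mathbb R^M$. This gives

$$\bar h_r-S=\frac{\int_{|h|\le r}(h-S)\varphi(h-S)e^{W}dh}{\int_{|h|\le r}\varphi(h-S)e^{W}dh}=V(S)+O\big(r^6\varepsilon+(1+Y)e^{-cr^2}\big).$$

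Thus $\bar h=S+V(S)+o(\sqrt\varepsilon)$ in $L^2$. Equations (4.8)–(4.10) now prove (4.3).

### D. Maximum likelihood and its post-processor

In the coordinate $h$, the correction in (4.2) equals

$$\nabla(\ell*\varphi)(\hat h)=S-\hat h+V(\hat h).$$

The error of $\theta_+$ is therefore exactly $S+V(\hat h)$, which has bounded moments by (4.11). On $\Omega$, the inequality $\ell(\hat h)\ge\ell(S)$ gives $|\hat h-S|^2\le Cr^3\sqrt\varepsilon$. By (4.11), $V(\hat h)-V(S)=o(\sqrt\varepsilon)$ in $L^2$. Hence $\theta_+$ attains (4.3).

For ML itself, (A3) gives, when $|h-h'|\le1$,

$$\langle|X_1(h)-X_1(h')|^2\rangle\le4\,\varepsilon\big(\rho/|h-h'|\big)\le C\varepsilon|h-h'|^\alpha.$$

Apply Kolmogorov's continuity criterion on $O(r^M)$ unit balls. It shows that $W$ is continuously differentiable. It also bounds the supremum and the local Hölder-$\alpha/4$ seminorm of $X_1$ on $|h|\le r$ by $r^2\sqrt\varepsilon$, except with probability smaller than every power of $\varepsilon$.

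On the remaining part of $\Omega$, the likelihood equation reads $\hat h=S+X_1(\hat h)+\nabla\beta(\hat h)$. Hence $|\hat h-S|\le Cr^2\sqrt\varepsilon$, and the Hölder bound gives $\hat h=S+X_1(S)+o(\sqrt\varepsilon)$. Equations (4.8) and (4.9), with $\mu=1$, prove (4.4).

Subtracting (4.3) from (4.4), the avoidable part of the ML error is

$$\frac{R_{\rm ML}-R_{\min}}{\sigma^2}=\int y_a(1-e^{-y/2})^2d\nu+o(\varepsilon).$$

Since $(1-e^{-y/2})^2\le1-e^{-y}$, at least half of the leading ML excess is unavoidable.

A second-order loss for ML is known in nonsmooth sampling models such as the Laplace distribution [18]. Frequency weights were used in [19] to estimate the shift of a signal of unknown shape. In (4.2) the shape is known, and the weight comes from the parameter uncertainty alone.

## V. COMPARISON OF THE BOUNDS

We keep the assumptions of Sec. IV. Following [2], we drop the prior overlap factors in the ZZB and WWB. Displacements are limited to the size of the box.

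### A. The damped Fisher bound

In (3.2), take $q$ proportional to the ramp $\chi$ used for (4.8). Then $A-1$ and $J^{-1/2}PJ^{-1/2}$ are $O(\rho^{-3})$. Expanding the inverse matrix gives

$$\frac{R_*}{\sigma^2}=1+\int y_a\,\frac y{1+y}\,d\nu+o(\varepsilon). \tag{5.1}$$

The function $3(1+y)e^{-y}+y-3$ vanishes at zero, is positive for large $y$, and equals $y+1/y-2\ge0$ at its critical points. Therefore $y/(1+y)\ge\frac34(1-e^{-y})$. For every spectrum considered, the closed form captures at least three quarters of the leading excess in (4.3).

### B. The Ziv–Zakai bound

Let $Q$ be the normal tail probability. Equation (2.6) becomes

$$\frac{R_{\rm ZZ}}{\sigma^2}=\int\Delta\,Q(d_\Delta/2)\,d\Delta,\qquad d_\Delta^2=\min_{b\cdot h\ge\Delta}2D(h).$$

By (4.5) and (A2), the range $\Delta>r$ contributes $o(\varepsilon)$. For $\Delta\le r$, the minimizer has $|h|\le C\Delta$. Write it as $h=\Delta b+k$, with $b\cdot k\ge0$. By (4.6),

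$$2D(h)\ge\Delta^2-2\beta(\Delta b)+|k|^2-C\varepsilon\Delta r^2|k|.$$

Comparing with $k=0$ gives $d_\Delta=\Delta-\beta(\Delta b)/\Delta+O(\Delta\varepsilon^2r^4)$.

Expanding $Q$ turns the integral into $1+\frac12\langle\beta(2\zeta b)\rangle+o(\varepsilon)$, where $\zeta$ is a standard normal scalar. Hence

$$\frac{R_{\rm ZZ}}{\sigma^2}=1+\int y_a\left[1-\frac{1-e^{-2y_a}}{2y_a}\right]d\nu+o(\varepsilon). \tag{5.2}$$

Only $y_a$ appears here, whereas (4.3) involves the full phase variance $y$.

### C. The Weiss–Weinstein bound

Fix $N$, but allow the test points to depend on $\rho$ and to coalesce. In the coordinate $h$, the overlap is $m=e^{-D/4}$. It is the characteristic function of $K=\sum_j\pm u(f_j)$, where the $f_j$ form a Poisson process of intensity $\nu/4$ and the signs are independent and fair. The covariance of $K$ is $I/4$.

Write $\|g\|^2=\langle|g(K)|^2\rangle$ and

$$\mathcal E(g)=\langle\partial_bg(K)-4(b\cdot K)g(K)\rangle.$$

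We first show that, uniformly over sums $g(k)=\sum_{i=1}^{n}c_ie^{ih_i\cdot k}$ with $n$ fixed,

$$|\mathcal E(g)|\le o(\sqrt\varepsilon)\,\|g\|. \tag{5.3}$$

**Large jumps.** Fix $L\ge1$ and split $K=K_L+K'$, where $K'$ contains the jumps with $|u|>L$. The Schwarz inequality and (A3) give

$$4|\langle(b\cdot K')g(K)\rangle|\le2\sqrt{\varepsilon(L\rho)}\,\|g\|\le CL^{-\alpha/2}\sqrt\varepsilon\,\|g\|. \tag{5.4}$$

Conditioning on $K'$ only changes the coefficients $c_i$. It remains to bound the functional $\mathcal E_L$ defined with $K_L$ in place of $K$.

**Small jumps.** Let $m_L$ be the characteristic function of $K_L$. Then $\mathcal E_L(g)=i\sum_ic_iF(h_i)$, where

$$F(h)=m_L(h)\Big[b\cdot h-\int_{|u|\le L}(b\cdot u)\sin(u\cdot h)\,d\nu\Big].$$

The bracket and each of its derivatives are $O(\varepsilon(1+|h|)^3)$, with constants depending on $L$.

Adding $2\pi$ to the phase of an $h_i$ changes nothing. Cut the phase circle in the largest gap left by these phases and zero. All phases and their differences then have modulus at most $2\pi n/(n+1)$.

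On a slightly larger range, (4.5) also holds for the truncated measure. Near zero this follows from a fixed nondegenerate part of the spectrum. Elsewhere it follows because the deleted fraction of $\nu$ tends to zero. On this range, therefore, each derivative of $F$ is uniformly $O(\varepsilon)$, and $m_L-e^{-|h|^2/8}$ tends uniformly to zero with each of its derivatives.

**Uniformity in the test points.** The Turán–Nazarov inequality [20] concerns a sum $g$ of $n$ exponentials in one variable, with real frequencies. For an interval $I$ and a measurable $E\subset I$ of positive measure,

$$\sup_I|g|\le(C|I|/|E|)^{n-1}\sup_E|g|.$$

Combine this with Chebyshev's inequality, one coordinate at a time. The result is

$$|g(k)|\le C(1+|k|)^{M(n-1)}\|g\|_\square,$$

where $\|g\|_\square$ is the Lebesgue $L^2$ norm on $[-1,1]^M$.

Now cut off a smooth function $H$ to the unit balls about the $h_i$, and use Fourier inversion. For some $j$ depending only on $n$ and $M$,

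$$\Big|\sum_ic_iH(h_i)\Big|\le C\|g\|_\square\|H\|_{C^j}, \tag{5.5}$$

where the last norm is taken on those balls.

Taking $H=F$ gives $|\mathcal E_L(g)|\le C_L\varepsilon\|g\|_\square$. Applying (5.5) in both variables of $m_L(h-h')-e^{-|h-h'|^2/8}$ gives

$$\langle|g(K_L)|^2\rangle=\langle|g(S/2)|^2\rangle+o(1)\|g\|_\square^2\ge c\|g\|_\square^2.$$

Average over $K'$ and add (5.4). Letting first $\rho\to\infty$ and then $L\to\infty$ proves (5.3).

**Conclusion.** Split the sine sum in (2.5) as $g=g_1+g_2$, where $g_1$ is its orthogonal projection onto linear functions. The functional $\mathcal E$ vanishes on linear functions. Also $g_2$ is a limit of sums of $N+M$ sines, so (5.3) applies to it. Thus

$$|\langle\partial_bg\rangle|=|4\langle(b\cdot K)g_1\rangle+\mathcal E(g_2)|\le2\|g_1\|+o(\sqrt\varepsilon)\|g_2\|.$$

The Schwarz inequality now yields

$$R_{\rm WW}/\sigma^2\le1+o(\varepsilon). \tag{5.6}$$

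## VI. AN ILLUSTRATIVE EXAMPLE

The gain over the ZZB and WWB need not be a small correction. Let the prior be standard normal in $\mathbb R^M$, and let $\psi$ be standard normal under $\nu/\rho^2$. Then $J=\rho^2I$ and $\gamma(\delta)=e^{-|\delta|^2/2}$. We estimate $\theta_1$.

Take $q=\pi$ in (3.2), as a limit of smooth cutoffs. Rotational symmetry gives

$$R_*\ge\big[1+\rho^2(1+\rho^2)/M\big]^{-1}. \tag{6.1}$$

With the prior overlap retained, $m(\delta)=\langle e^{-(k+1/4)|\delta|^2/2}\rangle$, where $k$ is Poisson with mean $\rho^2/4$. Given $k$, the vector $K$ is Gaussian, so $\langle\partial_1g\rangle=\langle K_1g/(k+\frac14)\rangle$. For any number of test points, the Schwarz inequality gives

$$R_{\rm WW}\le\langle(4k+1)^{-1}\rangle\le4/\rho^2.$$

Using $\min(p,p')\le\sqrt{pp'}$ in (2.6) gives

$$R_{\rm ZZ}\le2\langle(4k+1)^{-1}\rangle\le8/\rho^2.$$

As $M\to\infty$ at fixed $\rho$, (6.1) tends to the prior variance 1 and is therefore tight. In that limit it exceeds both other bounds by a factor of at least $\rho^2/8$, which can be arbitrarily large.

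## VII. APPLICATION TO COALESCING BINARY PARAMETER ESTIMATION

### A. Signal and noise model

For the Newtonian chirp of [2], $\theta=(t_a,\Phi_a,\tau)$ and

$$\psi=\Big(2\pi f,\ -1,\ 2\pi f-\tfrac{16\pi f_a}5+\tfrac{6\pi f_a}5(f/f_a)^{-5/3}\Big),\qquad d\nu\propto\frac{f^{-7/3}}{S_n(f)}\,df.$$

We consider two cases, both with a positive lower cutoff.

1. A finite band, such as the 40–750 Hz band of [2].
2. No upper cutoff, with shot noise $S_n\propto f^2$ at high frequency. Then $d\nu/df\sim\rho^2\kappa f^{-13/3}$ for a constant $\kappa$. The matrix $J$ is finite, but the fourth spectral moment is infinite.

To check (A1), write $\psi\cdot\delta=c_0+c_1f+c_2f^{-5/3}$. The pair $(c_1,c_2)$ is an invertible linear function of $(\delta t_a,\delta\tau)$. If $\gamma=1$, this continuous function is a constant multiple of $2\pi$, so $\delta$ is a whole number of phase turns.

As $(c_1,c_2)\to\infty$, either the first or the second frequency derivative is uniformly large on any given compact band. Van der Corput's lemma then gives $\gamma\to0$. Continuity of $\gamma$ completes the check.

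### B. Calculating the bounds

In the finite band, $y=O(\rho^{-2})$ uniformly, so (A3) holds with $\alpha=2$. The relative excesses in (4.3), (4.4) and (5.1) all reduce to $\int y_ay\,d\nu$. That in (5.2) reduces to $\int y_a^2\,d\nu$.

The unit vector $J^{1/2}e_\Phi/\rho$ is orthogonal to $b$, and its product with $u$ is $-1/\rho$. Hence $y-y_a\ge\rho^{-2}$, and

$$\frac{R_*-R_{\rm ZZ}}{\sigma^2}=\int y_a(y-y_a)\,d\nu+o(\rho^{-2})\ge\rho^{-2}+o(\rho^{-2}). \tag{7.1}$$

In the untruncated case, let $\sigma_c^2$ be the CRB for the coalescence time $t_c=t_a+\tau$. Let $\varrho\ne0$ be the correlation coefficient of $a\cdot\theta$ and $t_c$ under $J^{-1}$. At high frequency, $y\sim(2\pi\sigma_cf)^2$ and $y_a\sim\varrho^2y$.

Let $F$ be continuous with $0\le F(y)\le C\min(1,y)$. Any fixed band contributes only $O(\rho^{-2})$ to $\int y_aF(y)d\nu$. Changing variables and using dominated convergence gives

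$$\int y_aF(y)\,d\nu\sim\tfrac12\varrho^2\kappa\rho^2(2\pi\sigma_c)^{10/3}\int_0^\infty y^{-5/3}F(y)\,dy. \tag{7.2}$$

The same calculation shows that $\varepsilon$ is asymptotic to a constant times $\rho^{-4/3}$, so (A3) holds with $\alpha=4/3$. The integrals needed are

$$\int_0^\infty y^{-5/3}(1-e^{-ty})\,dy=\tfrac32\Gamma(\tfrac13)\,t^{2/3},\qquad\int_0^\infty\frac{y^{-2/3}}{1+y}\,dy=\frac{2\pi}{\sqrt3}.$$

For the ZZB, write the bracket in (5.2) as $\int_0^1(1-e^{-2ty_a})\,dt$. For the minimum MSE we obtain

$$\frac{R_{\min}}{\sigma^2}-1\sim\mathcal X\equiv\tfrac34\Gamma(\tfrac13)\,\varrho^2\kappa\rho^2(2\pi\sigma_c)^{10/3}\ \propto\ \rho^{-4/3}. \tag{7.3}$$

### C. Results

The leading values of $R/\sigma^2-1$ are as follows.

| Quantity | Finite band (order $\rho^{-2}$) | Untruncated (order $\rho^{-4/3}$) |
|---|---|---|
| Maximum likelihood | $\int y_ay\,d\nu$ | $2^{1/3}\mathcal X$ |
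| Minimum MSE, and $\theta_+$ | $\int y_ay\,d\nu$ | $\mathcal X$ |
| Closed-form bound (3.2) | $\int y_ay\,d\nu$ | $\frac{4\pi}{3\sqrt3\,\Gamma(1/3)}\mathcal X\approx0.903\,\mathcal X$ |
| ZZB | $\int y_a^2\,d\nu$ | $\frac35\,2^{2/3}\lvert\varrho\rvert^{4/3}\mathcal X\approx0.952\,\lvert\varrho\rvert^{4/3}\mathcal X$ |
| WWB, fixed $N$ | at most $0$ | at most $0$ |

In the finite band, (3.2) is exact to this order. It exceeds both bounds of [2] at all sufficiently large SNR, for the arrival time, the chirp time and every combination of them.

In the untruncated case, the ZZB is larger than the closed form when $|\varrho|$ is close to 1. Both fall short of the exact value (7.3).

## VIII. CONCLUSIONS

Dividing the Fisher integrand by $1+y$ gives a bound on every estimator at every SNR. Test waveforms extend it to explicit bounds that dominate the WWB and converge to the minimum MSE.

At the first order beyond the CRB, the question raised in [2] has a definite answer. For the band-limited chirp studied there, the whole ML excess is unavoidable, and its gap from the WWB and ZZB is due to those bounds. For the untruncated chirp, the bounds and the estimator both fall short. A fraction $2^{-1/3}\approx0.79$ of the ML excess is unavoidable, and the filter (4.2) removes the rest without any integration over parameter space.

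The expansions of Secs. IV, V and VII are asymptotic and do not describe the threshold region, where distant likelihood peaks matter. We have not evaluated the bounds of Sec. III numerically at $\rho=7$–$10$, and we make no claim about how much of the simulated discrepancy they explain there.
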